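\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\oM}{\overline M}
\newcommand{\oF}{\overline F}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The Riesz transform on QAC manifolds]{The exact range of the Riesz transform on quasi-asymptotically conical manifolds: Model cones and distance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents $p$ for which the Riesz transform $\nabla\Delta^{-1/2}$ is bounded on $L^p$ of an exact quasi-asymptotically conical manifold of arbitrary depth whose singular strata at infinity have codimension at least two. For $p>2$, it is bounded if, and only if, $p(1-\nu_F)<\dim F$ for the manifold itself and for each of its fibers $F$ at infinity. Here $\nu_F$ is an explicit function of the spectral gap of the link of $F$. No sign is imposed on the curvature, and the links may be disconnected, so no Poincar\'e inequality is assumed. The proof compares the manifold, at each scale, with one of its model cones, and records the result in a weight built from the distances to the successive strata. We also prove the reverse Riesz inequality for all $1<p<\infty$.
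\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We find the exact range of $L^p$-boundedness of the Riesz transform on quasi-asymptotically conical (QAC) manifolds. This class was introduced by Degeratu and Mazzeo \cite{DM}. It extends Joyce's quasi-asymptotically locally Euclidean (QALE) manifolds \cite{Joyce} and contains the products of asymptotically conical manifolds. The tangent cone at infinity has a stratified cross-section, and the curvature does not, in general, decay along the singular directions. The question of finding this range on a complete manifold goes back to Strichartz \cite{Strichartz}. For QAC manifolds, a complete answer was known when the cross-section is smooth.

\subsection{Setting and notation}
Let $\Delta\ge0$ be the Laplacian of a complete manifold $(M,g)$ of infinite volume. The \emph{Riesz transform} $T:=\nabla\Delta^{-1/2}$ is an isometry of $L^2(M)$ into $L^2(M;TM)$.

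We describe QAC manifolds as in \cite{CDR,KR}; the details are in Section~\ref{sec.prelim}. Thus $M$ is the interior of a compact, connected manifold with corners $\oM$ of dimension $n\ge2$, and each boundary hypersurface is the total space of a fibration $H\to S_H$. The hypersurfaces whose fibers are points are called \emph{maximal}. The interior $F$ of any other fiber is again a QAC manifold, and near it $M$ is modeled on $\RR^{n-\dim F}\times F$. Our standing assumptions are:
\begin{itemize}
\item the metric is \emph{exact}, that is, these models are Riemannian products and the cones at infinity are Riemannian cones (Definition~\ref{def.exact});
\item the fibers are connected, and none of them has dimension one.
\end{itemize}

Let $\cF$ be the family consisting of $M$ and of all its fibers of positive dimension, over all points of all the bases $S_H$, with their induced metrics. The \emph{link} $\Sigma_F$ of $F\in\cF$ is the union of the interiors of the maximal hypersurfaces of $\oF$. It is the regular part of the cross-section of the cone at infinity of $F$, and it carries a metric of finite volume. We let
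\[
\lambda_F:=\inf\Big\{\int_{\Sigma_F}|\nabla\phi|^2\ \Big|\ \phi\in H^1(\Sigma_F),\ \int_{\Sigma_F}\phi=0,\ \int_{\Sigma_F}\phi^2=1\Big\}
\]
and define $\nu_F\ge0$ by $\nu_F(\nu_F+\dim F-2)=\lambda_F$. We shall see that $\nu_F=0$ exactly when $\Sigma_F$ is disconnected. Finally, we set
\begin{equation}\label{eq.p0}
p_0:=\min_{F\in\cF}\ \frac{\dim F}{(1-\nu_F)_+}\ \in[2,\infty].
\end{equation}

\subsection{The main theorem and related work}

\begin{theorem}\label{thm.main}
Let $M$ be a QAC manifold as above and let $1<p<\infty$.
\begin{enumerate}[\rm(i)]
\item The Riesz transform is bounded on $L^p$ if, and only if, $p\le2$ or $p<p_0$.
\item For every such $p$, there is a constant $C$ such that $\|\Delta^{1/2}u\|_p\le C\|\nabla u\|_p$ for all $u\in C_c^\infty(M)$.
\end{enumerate}
\end{theorem}

The norms $\|\nabla u\|_p$ and $\|\Delta^{1/2}u\|_p$ are therefore equivalent precisely in the range given by (i). The proof also gives a pointwise bound for the gradient of the heat kernel, Corollary~\ref{cor.heat}.

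\begin{example}\
\begin{enumerate}[(a)]
\item In the QALE case, every link is the regular part of a quotient of a round sphere by a finite group. Hence $\nu_F\ge1$, and $T$ is bounded for all $1<p<\infty$, whatever the curvature of $M$ is.
\item A two-dimensional fiber with one end of cone angle $\vartheta>2\pi$ contributes $2\vartheta/(\vartheta-2\pi)$ to \eqref{eq.p0}, independently of $n$. The angle may vary along the stratum, and then its largest value is the one that counts.
\item Let $L_1,\dots,L_N\subset\RR^n$ be non-zero subspaces of codimensions $k_i\ge2$ that meet pairwise only at $0$. Glue two copies of $\RR^n$ along a tube around $\bigcup L_i$, so that far out along $L_i$ the metric is that of $L_i\times(\RR^{k_i}\#\RR^{k_i})$. The result has one end, and $p_0=\min k_i$.
\end{enumerate}
\end{example}

The range $p\le2$ in (i) follows from a theorem of Coulhon and Duong \cite{CD}; it has recently been obtained on all complete manifolds \cite{CJLL}. If the Ricci curvature is non-negative, then $T$ is bounded for all $p$ by Bakry's theorem \cite{Bakry}. The threshold $n/(1-\nu)_+$ was found by H.-Q.~Li \cite{Li} for cones over closed manifolds. Carron, Coulhon, and Hassell \cite{CCH} treated Euclidean ends and asked about asymptotically conical ones, which were settled by Guillarmou and Hassell \cite{GH}. That is the case $\cF=\{M\}$ of (i).

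Carron \cite{Carron} extended the theory to manifolds on which the negative part of the Ricci curvature decays quadratically. This condition fails as soon as one fiber has negative Ricci curvature at one point. The criteria of \cite{ACDH,AC,CJKS,Jiang} reduce the problem to gradient estimates, assuming a Poincar\'e inequality at least outside a compact set. Combined with the heat kernel bounds of \cite{DM}, where these apply, they give a range $p<2+\varepsilon$ with $\varepsilon$ unspecified. To our knowledge, the exact range was not known for QAC manifolds of higher depth, apart from special cases such as products and $\operatorname{Ric}\ge0$.

Several ideas in the proof are borrowed. The improvement of oscillation by compactness is that of Avellaneda and Lin \cite{AL}. The numbers $\nu_F$ govern H\"older regularity on compact stratified spaces in the work of Akutagawa, Carron, and Mazzeo \cite{ACM}. Rescaling by the distance to the strata, with weights that are products of ratios of successive distances, is used in \cite{DM} and, for $N$-body operators, in \cite{AMN}. We split $T$ into a local and a distant part as in \cite{Carron}, and Proposition~\ref{prop.disconnected} is a quantitative, fiberwise form of the parabolicity argument of \cite{CCH,Carron}. For the role of Hardy's inequality in the reverse estimate, see \cite{DR}; see also \cite{He} for recent work on that estimate.

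\subsection{Outline}
Section~\ref{sec.prelim} recalls the geometry and introduces the distance functions. Section~\ref{sec.models} studies the links and the model cones. The key estimate, Proposition~\ref{prop.pointwise}, is proved in Section~\ref{sec.gradient}. Section~\ref{sec.bounded} derives from it the positive statements of Theorem~\ref{thm.main}, and Section~\ref{sec.sharp} shows that $T$ is unbounded for the remaining exponents. The appendix proves the Sobolev and Hardy inequalities that we need.

We write $|A|$ for the volume of a set $A$. The symbols $\lesssim$ and $\simeq$ denote inequalities up to constants that depend only on $M$ and on the exponents involved.

\section{Preliminaries on QAC manifolds}\label{sec.prelim}

\subsection{Sectors and exact metrics}
We recall the local form of the structure defined in \cite[Section 1]{CDR} and \cite[Section 1]{KR}. Nothing else will be used, so it may be read as a definition by induction on the dimension.

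Let $\rho=\rho_M$ be the reciprocal of the product of the boundary defining functions of all the hypersurfaces. Let $\delta=\delta_M$ be defined in the same way using only the maximal ones. For a point we put $\rho=1$. The bundle $TM$ extends to the \emph{QAC tangent bundle} $A_M\to\oM$.

Every point of $\partial\oM$ lies in a fiber $\oF$ over an interior point of some base $S_H$. Let $k=\dim F$. This fiber has a neighborhood
\[
[0,2\varepsilon)_x\times\{y\in\RR^{n-k-1}\mid |y|<2\varepsilon\}\times\oF,\qquad \varepsilon<\tfrac12,
\]
which we call a \emph{sector}, with the following properties.
\begin{enumerate}[(a)]
\item In the sector, $H=\{x=0\}$, and its fibers are the sets $\{0\}\times\{y\}\times\oF$. The other hypersurfaces meeting the sector, and their fibers, come from the factor $\oF$.
\item We have $\rho=\rho_F/x$.
\item Let $\xi=(t,\xi'):=(\rho,\rho y)$. Then the interior of the sector is identified with
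\[
\{(\xi,\zeta)\in\RR^{n-k}\times F\mid |\xi'|<2\varepsilon t,\ \rho_F(\zeta)<2\varepsilon t\},
\]
and $A_M$ is identified with $\RR^{n-k}\oplus A_F$.
\end{enumerate}
By shrinking, we assume that these coordinates extend beyond the closure of the sector. A \emph{QAC metric} is a smooth Euclidean metric on $A_M$.

Taking a sector of $F_1:=F$, then a sector of its fiber $F_2$, and so on, we obtain \emph{sectors of order $j$}. We put $F_0:=M$ and $k_i:=\dim F_i$. The coordinates on a sector of order $j$ are
\[
(\xi_1,\dots,\xi_j,\zeta),\qquad \xi_i=(t_i,\xi_i')\in\RR^{k_{i-1}-k_i},\quad \zeta\in F_j.
\]
With $t_{j+1}:=\rho_{F_j}(\zeta)$, we have $x_i=t_{i+1}/t_i$ and $y_i=\xi'_i/t_i$. We call $\omega=(x_i,y_i)_{i\le j}$ the \emph{parameter} of the point.

Freezing $\omega$ in the coefficients of $g$ gives a translation invariant metric $g_\omega$ on $\RR^{n-k_j}\times F_j$. Since $\oF_j$ is compact, all the $g_\omega$ are uniformly comparable to a fixed product metric, and the bi-Lipschitz constant between $g_\omega$ and $g_{\omega'}$ tends to $1$ as $\omega'\to\omega$. The parameters with $x_j=0$ correspond to fibers of $\oM$. We regard $M$ as the sector of order $0$, with $g_\omega=g$.

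A collar of $\Sigma_F$ in $\oF$ provides coordinates $(\rho_F,\sigma)$ for $\sigma$ in any compact subset of $\Sigma_F$ and $\rho_F$ large.

\begin{definition}\label{def.exact}
The metric $g$ is \emph{exact} if the following holds whenever $F=F_j$ has positive dimension and either $j=0$ or $x_j=0$. The metric $g_\omega$ is the product of a Euclidean metric and a metric $g_F$ on $F$, and there are a constant $c>0$ and a metric $h$ on $\Sigma_F$ such that
\[
g_F=(1+o(1))\,c^2(d\rho_F^2+\rho_F^2h)\qquad\text{as }\rho_F\to\infty,
\]
in the sense of quadratic forms, uniformly over compact subsets of $\Sigma_F$.
\end{definition}

In other words, $g$ agrees at the boundary with the product type models of \cite{DM,CDR,KR}. The metric $h$ is the one used to define $\lambda_F$.

\subsection{Cells and distance functions}
We cover $M$ by a compact set, its \emph{core}, and by the parts $\{x\le\varepsilon,\ |y|\le\varepsilon\}$ of finitely many sectors. We do the same for the fibers of these sectors, and so on. This covers $M$ by finitely many \emph{cells}
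\begin{equation}\label{eq.cell}
\big\{(\xi_1,\dots,\xi_\ell,\zeta)\ \big|\ |\xi_i'|\le\varepsilon_it_i,\ \ t_{i+1}\le\varepsilon_it_i,\ \ \zeta\text{ in the core of }F_\ell\big\}.
\end{equation}
Only the sectors in this construction will be used from now on. A cell is \emph{regular} if $F_\ell$ is a point. We let $J$ be the last index with $k_J>0$, so $J=\ell-1$ for a regular cell and $J=\ell$ otherwise. Each point of a cell thus has \emph{scales}
\[
\infty=:t_0>t_1>\dots>t_{J+1}\gtrsim1.
\]
One should think of $t_{j+1}$ as the distance to the stratum of codimension $k_j$.

\begin{lemma}\label{lem.geom}\
\begin{enumerate}[\rm(i)]
\item The functions $\rho$ and $\delta$ are Lipschitz, $\rho\simeq1+d(o,\cdot)$ for a fixed $o\in M$, and $\delta\simeq t_{J+1}$ in each cell.
\item There is $c>0$ such that every ball $B(z,c\delta(z))$ lies in a chart in which $\delta(z)^{-2}g$, its inverse, and its derivatives of each order are bounded independently of $z$.
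\item If $z$ lies in a cell and $1\le i\le\ell$, then $B(z,ct_i(z))$ lies in the corresponding sector of order $i$. If $z'$ lies in the same cell, then $|\xi_i(z)-\xi_i(z')|\lesssim d(z,z')$.
\item For every ball $B$ of radius $R$ and every $0<\tau\le1$,
\begin{equation}\label{eq.thin}
|B|\lesssim R^n\qquad\text{and}\qquad|B\cap\{\delta\le\tau R\}|\lesssim\tau^2R^n.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Near a regular cell, the coefficients of $g$ and the positive function $\delta/t_\ell$ are smooth functions of $\omega$, and $|\partial_\xi^\alpha\omega|\lesssim t_\ell^{-|\alpha|}$. Near any other cell, they and $\delta$ itself are smooth in $(\omega,\zeta)$, and $\delta\simeq1$. This gives (ii) and the assertions about $\delta$. The function $\rho=t_1$ is a coordinate outside the core. For fixed $\zeta$, the set \eqref{eq.cell} is convex, so a point of it is joined to a fixed compact set by a segment of length $O(t_1)$. This completes (i).

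On the sector of order $i$, the functions $\xi_1,\dots,\xi_i$ and $t_{i+1}$ have bounded gradients. The inequalities defining this sector hold at $z$ with a margin comparable to at least $t_i(z)$. Hence a path from $z$ of length at most $ct_i(z)$ stays in the sector. If $d(z,z')<c\max\{t_i(z),t_i(z')\}$, we integrate $d\xi_i$ along a minimizing geodesic. Otherwise $|\xi_i(z)|+|\xi_i(z')|\lesssim d(z,z')$. This proves (iii).

The bound on $|B|$ follows from (ii) for $R\le1$ and from (iii) for $R\ge1$. The second set in \eqref{eq.thin} is empty unless $\tau R\gtrsim1$. In its intersection with a cell, $(\xi_1,\dots,\xi_J)$ ranges over a set of volume $O(R^{n-k_J})$. The remaining variable, $\xi_{J+1}$ or $\zeta$, ranges over a set of volume $O((\tau R)^{k_J})$. We conclude since $k_J\ge2$.
\end{proof}

\subsection{Sobolev inequalities and the heat kernel}
The following proposition is proved in Appendix~\ref{app}.

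\begin{proposition}\label{prop.sobolev}
For Lipschitz functions $u$ with compact support in $M$,
\[
\|u\|_{n/(n-1)}\lesssim\|\nabla u\|_1\qquad\text{and}\qquad\|u/\delta\|_p\lesssim\|\nabla u\|_p\quad(1<p<2).
\]
\end{proposition}

On a complete manifold, the first inequality has three standard consequences \cite{SC,Grigoryan}. First, $|B(z,R)|\gtrsim R^n$. Thus $|B(z,R)|\simeq R^n$, and the Hardy--Littlewood maximal operator $\cM$ is bounded on $L^p$ for $p>1$. Second, Moser's iteration gives
\begin{equation}\label{eq.moser}
\sup_{B(z,R)}|u|\lesssim R^{-n/2}\|u\|_{L^2(B(z,2R))}+R^2\sup_{B(z,2R)}|\Delta u|.
\end{equation}
Third, the heat kernel satisfies
\begin{equation}\label{eq.heat}
K_t(z,z')+t|\partial_tK_t(z,z')|\lesssim t^{-n/2}e^{-cd(z,z')^2/t}.
\end{equation}
Volume doubling and the bound $K_t(z,z)\lesssim|B(z,\sqrt t)|^{-1}$ imply that $T$ is bounded on $L^p$ for $1<p\le2$ \cite{CD}.

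\section{Links and model cones}\label{sec.models}

\subsection{The spectrum of a link}

\begin{lemma}\label{lem.link}
Let $F\in\cF$. Then $\Sigma_F$ has finite volume, the inclusion $H^1(\Sigma_F)\subset L^2(\Sigma_F)$ is compact, and $C_c^\infty(\Sigma_F)$ is dense in $H^1(\Sigma_F)$.
\end{lemma}

\begin{proof}
The link is covered by the faces $\{x_\ell=0\}$ of the regular cells of $F$. In the coordinates $\xi/t_1$, such a face becomes the bounded convex set
\[
\{t_1=1,\quad |\xi_i'|\le\varepsilon_it_i\ \ (i\le\ell),\quad 0<t_{i+1}\le\varepsilon_it_i\ \ (i<\ell)\},
\]
on which $h$ is comparable to the Euclidean metric. Hence the volume is finite, and Rellich's theorem for convex sets gives the compactness.

The function $b:=(\delta_F/\rho_F)|_{\Sigma_F}$ is Lipschitz and is comparable to $t_\ell$ on the above set. The sets $\{b\ge\tau\}$ are compact. Moreover $|\{b\le\tau\}|\lesssim\tau^2$, because $\xi_\ell$ has at least two components. Let $\chi_\tau$ be $0$ for $b\le\tau^2$, be $1$ for $b\ge\tau$, and be affine in $\log b$ in between. Then $\|\nabla\chi_\tau\|_2^2\lesssim1/|\log\tau|$. So $\chi_\tau\phi\to\phi$ in $H^1$ for every bounded $\phi\in H^1$, and such functions are dense.
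\end{proof}

There is thus an orthonormal basis of eigenfunctions $\phi_0,\phi_1,\ldots\in H^1(\Sigma_F)$, with $\phi_0$ constant and with eigenvalues $0=\lambda_0\le\lambda_1=\lambda_F\le\cdots$. In particular, $\lambda_F=0$ exactly when $\Sigma_F$ is disconnected.

The metric $h$ depends continuously on $\omega$ in the bi-Lipschitz sense, so $\lambda_F$ is continuous in $\omega$ by the min-max principle. All the fibers are obtained from finitely many compact sets of parameters. Hence the minimum in \eqref{eq.p0} is attained.

\subsection{Convergence to a model cone}
The \emph{model cone} of $F\in\cF$, with $k=\dim F$, is
\[
Y:=\RR^{n-k}_\xi\times(0,\infty)_r\times\Sigma_F,\qquad g_Y:=d\xi^2+dr^2+r^2h.
\]
We let $Y(a):=\{|\xi|<a,\ r<a\}$.

Consider a sector of order $j\ge0$ with $k_j>0$, and a sequence $r_m\to\infty$. If $j\ge1$, we also take points $\xi^m\in\RR^{n-k_j}$ such that
\begin{equation}\label{eq.seq}
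t_j^m/r_m\to\infty,\qquad y_i^m\to y_i\ \ (i\le j),\qquad x_i^m\to x_i\ \ (i<j),
\end{equation}
with $x_i,|y_i|\le\varepsilon_i$. These limits and $x_j=0$ form a parameter $\omega$, which determines some $F\in\cF$. Every $F\in\cF$ arises in this way.

We make a linear change of $\xi$ and multiply $\rho_F$ by a constant, so that in Definition~\ref{def.exact} the Euclidean metric is $d\xi^2$ and $c=1$. These changes and their inverses are bounded uniformly in $\omega$. We set
\begin{gather*}
Q_m(a):=\{|\xi-\xi^m|<ar_m,\ \rho_F<ar_m\},\\
\Psi_m(\xi,r,\sigma):=\big(\xi^m+r_m\xi,\ (r_mr,\sigma)\big).
\end{gather*}

\begin{lemma}\label{lem.conv}
Let $a>0$. For $m$ large, $Q_m(a)$ lies in the sector. On each compact subset of $Y$, the map $\Psi_m$ is defined for $m$ large, and $r_m^{-2}\Psi_m^*g\to g_Y$ uniformly. For every $\tau>0$ there is a compact set $K\subset Y$ such that $|Q_m(a)\smallsetminus\Psi_m(K)|\le\tau r_m^n$ for $m$ large.
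\end{lemma}

\begin{proof}
By \eqref{eq.seq}, the parameters of the points of $Q_m(a)$ tend uniformly to $\omega$. So $Q_m(a)$ lies in the sector and $g=(1+o(1))g_\omega$ on it. The convergence of the metrics then follows from Definition~\ref{def.exact}.

Let $\tau'>0$. On the part of $Q_m(a)$ where $\delta_F\ge\tau'r_m$, both $\delta_F/\rho_F$ and $\rho_F/r_m$ are bounded below. This part therefore lies in $\Psi_m(K)$ for a fixed compact set $K$. By \eqref{eq.thin}, applied to $F$, the rest has volume at most $C_a\tau'^2r_m^n$.
\end{proof}

\subsection{Harmonic functions on a model cone}
We let
\[
\Delta_0:=-\sum_i\partial_{\xi^{(i)}}^2-\partial_r^2-\frac{k-1}r\,\partial_r,
\]
where the sum runs over the components of $\xi$. This is the Laplacian of $\RR^{n-k}\times\RR^k$ on functions that are radial in the second variable.

\begin{lemma}\label{lem.model}
Let $0<\gamma<\min\{\nu_F,1\}$. Let $w$ be harmonic on $Y(1)$, with $|w|\le1$ and $\nabla w\in L^2$. Then there is $a\in\RR$ such that
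\[
\int_{Y(\theta)}|w-a|^2\le C\theta^{n+2\gamma},\qquad0<\theta\le\tfrac12.
\]
The constant depends only on $n$, on an upper bound for $|\Sigma_F|$, and on a positive lower bound for $\lambda_F-\gamma(\gamma+k-2)$.
\end{lemma}

\begin{proof}
Let $w_i(\xi,r):=\int_{\Sigma_F}w\phi_i$. By the density statement in Lemma~\ref{lem.link}, we may test the equation for $w$ against $\psi(\xi,r)\phi_i(\sigma)$. This gives
\[
(\Delta_0+\lambda_ir^{-2})w_i=0.
\]
Thus $w_0$ is a bounded harmonic function on a Euclidean domain from which a subspace of codimension $k\ge2$ has been removed. It extends harmonically, and $|w_0-w_0(0)|\le C\theta$ for $|\xi|,r<\theta$.

Let $V:=|\Sigma_F|^{1/2}$ and $W:=(\sum_{i=1}^Nw_i^2)^{1/2}\le V$. Where $W>0$, we have $\Delta_0W\le W^{-1}\sum w_i\Delta_0w_i$, and hence $(\Delta_0+\lambda_Fr^{-2})W\le0$. Fix $|\xi_0|<\frac12$ and $\tau>0$. On $\{|\xi-\xi_0|<\frac12,\ 0<r<1\}$, consider
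\[
b:=V\big(Ar^\gamma+4|\xi-\xi_0|^2\big)+\tau\log(1/r).
\]
We choose $A\ge1$ with $A(\lambda_F-\gamma(\gamma+k-2))\ge8n$. Then $(\Delta_0+\lambda_Fr^{-2})b\ge0$, so $W-b$ has no positive interior maximum. Its upper limit at the boundary, including $r=0$, is at most $0$. Hence $W\le b$.

Letting $\tau\to0$ and $N\to\infty$, we obtain $\sum_{i\ge1}w_i(\xi_0,r)^2\le(VAr^\gamma)^2$. The lemma follows with $a=w_0(0)\phi_0$.
\end{proof}

\section{Gradient estimates}\label{sec.gradient}

\subsection{Decay between two consecutive scales}
We fix a cell. For $0\le j\le J$, we call a number $\gamma_j<1$ \emph{admissible} if $\gamma_j<\nu_F$ for all $F\in\cF$ of dimension $k_j$. Negative values are allowed.

\begin{lemma}\label{lem.step}
Let $\gamma_j>0$ be admissible. There are $\theta\in(0,1)$ and $L\ge1$ with the following property. If $z$ is in the cell and $Lt_{j+1}(z)\le r\le t_j(z)/L$, then every smooth function $u$ on $B(z,r)$ satisfies
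\[
\osc_{B(z,\theta r)}u\le\theta^{\gamma_j}\max\Big\{\osc_{B(z,r)}u,\ Lr^2\sup_{B(z,r)}|\Delta u|\Big\}.
\]
\end{lemma}

\begin{proof}
The minimum of $\nu_F$ over the fibers of dimension $k_j$ is attained, so there is an admissible $\gamma>\gamma_j$. Fix a small $\theta$, to be specified, and suppose that the statement fails for every $L=m\in\mathbb N$. After normalization, we obtain $z_m$, $r_m$, and $u_m$ such that
\[
|u_m|\le1\ \text{ and }\ r_m^2|\Delta u_m|\le\frac1m\ \text{ on }B(z_m,r_m),\qquad\osc_{B(z_m,\theta r_m)}u_m>\theta^{\gamma_j}.
\]
Write $z_m=(\xi^m,\zeta_m)$ in the sector of order $j$. We have $r_m\to\infty$ and $\rho_{F_j}(\zeta_m)=o(r_m)$, and \eqref{eq.seq} holds along a subsequence. Let $Y$ be the corresponding model cone. By Lemma~\ref{lem.geom}(i) for $F_j$ and Lemma~\ref{lem.geom}(iii), there is a constant $C_0$, independent of $\theta$ and of the sequence, such that
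\[
Q_m(a/C_0)\subset B(z_m,ar_m)\subset Q_m(C_0a)
\]
for each fixed $a>0$ and all large $m$.

Caccioppoli's inequality gives $\int_{B(z_m,r_m/2)}|\nabla u_m|^2\lesssim r_m^{n-2}$. Hence a subsequence of $u_m\circ\Psi_m$ converges on $Y(1/(2C_0))$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit $w$ satisfies $|w|\le1$ and $\nabla w\in L^2$. It is harmonic, because the metrics converge locally uniformly.

We apply Lemma~\ref{lem.model} to $w$, after a fixed dilation. The $u_m$ are uniformly bounded, so the last statement of Lemma~\ref{lem.conv} shows that no $L^2$-mass is lost near the singular set. Therefore
\[
\limsup_{m\to\infty}\ r_m^{-n}\int_{B(z_m,2\theta r_m)}|u_m-a|^2\le\int_{Y(2C_0\theta)}|w-a|^2\le C\theta^{n+2\gamma}.
\]
Now \eqref{eq.moser} gives $\limsup_m\osc_{B(z_m,\theta r_m)}u_m\le C_1\theta^\gamma$, where $C_1$ is independent of $\theta$ and of the sequence. This is a contradiction if $\theta$ was chosen with $C_1\theta^\gamma<\theta^{\gamma_j}$.
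\end{proof}

\subsection{The pointwise estimate}
Given a point $z$ in a cell and $R>0$, we truncate the scales by setting $s_j:=\min\{t_j(z),R\}$. In particular, $s_0=R$.

\begin{proposition}\label{prop.pointwise}
Let $\gamma_0,\dots,\gamma_J$ be admissible. For all $z$ in the cell, all $R>0$, and all smooth $u$ on $B(z,R)$,
\[
|\nabla u(z)|\lesssim\prod_{j=0}^J\Big(\frac{s_j}{s_{j+1}}\Big)^{1-\gamma_j}\Big(\frac1R\sup_{B(z,R)}|u|+R\sup_{B(z,R)}|\Delta u|\Big).
\]
\end{proposition}

\begin{proof}
We may use the same $L$ in Lemma~\ref{lem.step} for all $j$. Let $E(r)$ be the maximum appearing in that lemma. It is a non-decreasing function of $r$. We claim that
\[
E(s_{j+1})\lesssim(s_{j+1}/s_j)^{\gamma_j}E(s_j).
\]
Monotonicity suffices if $\gamma_j\le0$ or if $s_j/s_{j+1}$ is bounded. Otherwise $s_{j+1}=t_{j+1}$. Since $\theta^2\le\theta^{\gamma_j}$, the lemma gives $E(\theta r)\le\theta^{\gamma_j}E(r)$ for $Ls_{j+1}\le r\le s_j/L$, and the claim follows by iteration.

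Finally $s_{J+1}\lesssim\delta(z)$. So the interior gradient estimate, in the chart of Lemma~\ref{lem.geom}(ii), gives $|\nabla u(z)|\lesssim E(s_{J+1})/s_{J+1}$. We multiply these inequalities.
\end{proof}

Taking $u=K_t(\cdot,z')$ and $R=\sqrt t$, and using \eqref{eq.heat}, we obtain the following.

\begin{corollary}\label{cor.heat}
With $s_j=\min\{t_j(z),\sqrt t\}$, we have
\[
|\nabla_zK_t(z,z')|\lesssim\prod_{j=0}^J\Big(\frac{s_j}{s_{j+1}}\Big)^{1-\gamma_j}\,t^{-(n+1)/2}e^{-cd(z,z')^2/t}.
\]
\end{corollary}

\subsection{The integral estimate}
The codimensions of the strata enter when the weight is integrated.

\begin{proposition}\label{prop.integral}
Let $2<q<p_0$. If $B$ is a ball of radius $R$ and $u$ is smooth on $2B$, then
\[
\Big(\frac1{|B|}\int_B|\nabla u|^q\Big)^{1/q}\lesssim\frac1R\sup_{2B}|u|+R\sup_{2B}|\Delta u|.
\]
\end{proposition}

\begin{proof}
Since $q<p_0$, the numbers $\gamma_j:=1-(k_j-\eta)/q$ are admissible for some small $\eta>0$. Put $k_{J+1}:=0$. The $q$-th power of the weight in Proposition~\ref{prop.pointwise} is then
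\[
W:=\prod_{j=0}^J\Big(\frac{s_j}{s_{j+1}}\Big)^{k_j-\eta}=R^n\Big(\frac{s_{J+1}}R\Big)^\eta\prod_{i=1}^{J+1}s_i^{-(k_{i-1}-k_i)}.
\]
It suffices to show that the integral of $W$ over the intersection of $B$ with the cell is $O(R^n)$. If $R\le1$, then $W\lesssim1$, so let $R\ge1$.

For integers $0\le m_1\le\dots\le m_{J+1}$, consider the part of this intersection on which $2^{-m_i-1}R<s_i\le2^{-m_i}R$ for all $i$. On it, each $\xi_i$ ranges over a set of diameter $O(2^{-m_i}R)$. This follows from $|\xi_i|\simeq t_i$ if $m_i>0$, and from Lemma~\ref{lem.geom}(iii) if $m_i=0$. If the cell is not regular, then $\zeta$ ranges over a compact set and $s_{J+1}\simeq1$. In either case the volume of this part is
\[
\lesssim\prod_{i=1}^{J+1}(2^{-m_i}R)^{k_{i-1}-k_i},
\]
so it contributes $O(2^{-\eta m_{J+1}}R^n)$ to the integral. There are at most $(m+1)^n$ sequences with $m_{J+1}=m$, and hence the sum converges.
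\end{proof}

\section{Boundedness of the Riesz transform and of its reverse}\label{sec.bounded}

\subsection{The local part}
For $0\le a<b\le\infty$, let
\[
T_{a,b}f:=\frac1{\sqrt\pi}\int_{a^2}^{b^2}\nabla e^{-t\Delta}f\,\frac{dt}{\sqrt t}.
\]
By the spectral theorem, these operators are contractions in $L^2$, and $T_{0,\infty}=T$.

Since $\delta$ is Lipschitz, we can cover $M$ by balls $B_\alpha$ whose radii $r_\alpha$ are powers of $2$, in such a way that:
\begin{itemize}
\item $\delta\simeq r_\alpha$ on $10B_\alpha$;
\item each $10B_\alpha$ lies in a chart of Lemma~\ref{lem.geom}(ii), and these balls have bounded overlap;
\item there is a smooth partition of unity $\chi_\alpha$ subordinate to the $B_\alpha$, with $|\nabla\chi_\alpha|\lesssim1/r_\alpha$.
\end{itemize}

\begin{lemma}\label{lem.local}
For $2<p<\infty$, we have $\|T_{0,r_\alpha}f\|_{L^p(B_\alpha)}\lesssim\|\cM f\|_{L^p(3B_\alpha)}$, uniformly in $\alpha$.
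\end{lemma}

\begin{proof}
Interior parabolic estimates and \eqref{eq.heat} give
\[
|\nabla_z^iK_t(z,z')|\lesssim t^{-(n+i)/2}e^{-cd(z,z')^2/t},\qquad z\in3B_\alpha,\quad t\le r_\alpha^2,\quad i=1,2.
\]
Hence the part of $f$ outside $3B_\alpha$ contributes $O(\cM f)$ pointwise on $B_\alpha$.

Let $\psi$ be a cut-off function that is $1$ on $B_\alpha$ and is supported in $2B_\alpha$. In the rescaled chart, $\psi T_{0,r_\alpha}1_{3B_\alpha}$ is an operator on $\RR^n$ that is bounded on $L^2$. Its kernel is $O(|z-z'|^{-n})$, and the $z$-gradient of its kernel is $O(|z-z'|^{-n-1})$. Its adjoint therefore satisfies H\"ormander's condition, and so is bounded on $L^{p'}$ by the Calder\'on--Zygmund theorem. The lemma follows, since $|f|\le\cM f$ almost everywhere.
\end{proof}

\subsection{The distant part}

\begin{proposition}\label{prop.bounded}
The Riesz transform is bounded on $L^p$ for $2<p<p_0$.
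\end{proposition}

\begin{proof}
Fix $q\in(p,p_0)$ and $f\in C_c^\infty(M)$. Let
\[
u_j:=\frac1{\sqrt\pi}\int_{4^j}^{4^{j+1}}e^{-t\Delta}f\,\frac{dt}{\sqrt t},\qquad A_i:=\{2^{i-1}<\delta\le2^i\}.
\]
There is a fixed integer $m_0$ such that, on every $B_\alpha$,
\[
|Tf|\le|T_{0,r_\alpha}f|+\sum_{m\ge-m_0}G_m,\qquad G_m:=\sum_j1_{A_{j-m}}|\nabla u_j|.
\]
By Lemma~\ref{lem.local} and the bounded overlap, it remains to bound $\sum_m\|G_m\|_p$.

For each $j$, we cover $M$ by balls $B$ of radius $2^j$ with bounded overlap. By \eqref{eq.heat},
\[
2^{-j}\sup_{2B}|u_j|+2^j\sup_{2B}|\Delta u_j|\lesssim\inf_B\cM f.
\]
H\"older's inequality, Proposition~\ref{prop.integral}, and \eqref{eq.thin} then give
\[
\int_{B\cap A_{j-m}}|\nabla u_j|^p\lesssim2^{-2m(1-p/q)}\,|B|\,\inf_B(\cM f)^p.
\]
Only the balls that meet $A_{j-m}$ matter. On such a ball $\delta\lesssim2^j$, because $\delta$ is Lipschitz. By \eqref{eq.thin}, we also have $\delta\gtrsim2^j$ on at least half of its volume. Consequently,
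\[
|B|\inf_B(\cM f)^p\le2\int_{B\cap\{\delta\simeq2^j\}}(\cM f)^p.
\]
The sets $B\cap\{\delta\simeq2^j\}$ have bounded overlap as both $j$ and $B$ vary. For fixed $m$, the sets $A_{j-m}$ are disjoint. Thus
\[
\|G_m\|_p^p\lesssim2^{-2m(1-p/q)}\|\cM f\|_p^p,
\]
and we may sum the norms over $m$.
\end{proof}

\subsection{The reverse inequality}

\begin{proof}[Proof of Theorem~\ref{thm.main}(ii)]
For $u,f\in C_c^\infty(M)$, we have $\langle\Delta^{1/2}u,f\rangle=\langle\nabla u,Tf\rangle$. If $p\ge2$, then $T$ is bounded on $L^{p'}$, and the inequality follows.

Let $1<p<2$. Integrating by parts in the distant part, we obtain
\[
\langle\nabla u,Tf\rangle=\sum_\alpha\langle\nabla(\chi_\alpha u),T_{0,r_\alpha}f\rangle+\frac1{\sqrt\pi}\sum_\alpha\int_{r_\alpha^2}^\infty\langle\chi_\alpha u,\Delta e^{-t\Delta}f\rangle\frac{dt}{\sqrt t}.
\]
By Lemma~\ref{lem.local} for the exponent $p'$, the first sum is $O\big((\|\nabla u\|_p+\|u/\delta\|_p)\|f\|_{p'}\big)$. Since $|\Delta e^{-t\Delta}f|\lesssim t^{-1}\cM f$, the second sum is $O\big(\int|u|\delta^{-1}\cM f\big)$. We conclude with the Hardy inequality of Proposition~\ref{prop.sobolev}.
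\end{proof}

\section{Sharpness of the range}\label{sec.sharp}

Let $2<p<\infty$ and $p\ge p_0$. Since the minimum in \eqref{eq.p0} is attained, some $F\in\cF$ satisfies $p(1-\nu_F)\ge\dim F$. The two propositions below treat the cases $\nu_F>0$ and $\nu_F=0$. Together with Proposition~\ref{prop.bounded} and the case $p\le2$, they complete the proof of Theorem~\ref{thm.main}(i).

\subsection{Connected links}

\begin{proposition}
Let $F\in\cF$, $k=\dim F$, and $\nu=\nu_F$. If $\nu>0$ and $p(1-\nu)\ge k$, then $T$ is not bounded on $L^p$.
\end{proposition}

\begin{proof}
Suppose that it is bounded. The heat semigroup is bounded and analytic on $L^p$, so $\tau\Delta^{1/2}(\Delta+\tau^2)^{-1}$ is bounded on $L^p$ uniformly in $\tau>0$. Hence $\nabla(\Delta+1)^{-1}$ is bounded on $L^p$ uniformly for all the rescaled metrics $r_m^{-2}g$.

Choose a sequence as in Lemma~\ref{lem.conv} whose limit is the model cone $Y$ of $F$. Let
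\[
f=\psi(\xi,r)\beta(\sigma)\in C_c^\infty(Y),\qquad\psi\ge0,\quad\psi\not\equiv0,\quad\int_{\Sigma_F}\beta\phi_1=1.
\]
Solve $(\Delta+1)u_m=f\circ\Psi_m^{-1}$ on $(M,r_m^{-2}g)$. The $u_m$ are bounded in $H^1$, and their gradients are bounded in $L^p$. A local weak limit $u$ of $u_m\circ\Psi_m$ therefore satisfies
\[
(\Delta+1)u=f\ \text{ on }Y,\qquad u\in L^2(Y),\qquad\nabla u\in L^2(Y)\cap L^p(Y).
\]

Let $v(\xi,r):=\int_{\Sigma_F}u\phi_1$. As in the proof of Lemma~\ref{lem.model},
\[
Lv:=(\Delta_0+\lambda_Fr^{-2}+1)v=\psi.
\]
We have $\lambda_Fv=\int_{\Sigma_F}\langle\nabla_hu,\nabla_h\phi_1\rangle$, and $\Sigma_F$ has finite volume. Hence $v,\nabla v\in L^2$ and
\begin{equation}\label{eq.vr}
v/r\in L^2\cap L^p
\end{equation}
for the measure $r^{k-1}dr\,d\xi$. Because $v/r\in L^2$, the negative part of $v$ can be approximated in the energy norm by functions of compact support in $\{r>0\}$. Testing the equation against it gives $v\ge0$. The strong maximum principle then gives $v>0$.

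On $D:=\{|\xi|<1,\ 0<r<(2n)^{-1/2}\}$, consider
\[
b:=r^\nu(1-2|\xi|^2+2nr^2).
\]
Using $\nu(\nu+k-2)=\lambda_F$, we find that
\[
Lb\le r^\nu\big(4(n-k)-4n(k+2\nu)+2\big)\le0.
\]
Moreover, $b\le0$ for $|\xi|=1$, and $b\to0$ as $r\to0$. On the remaining face of $D$, we have $cb\le v$ for some $c>0$. The maximum principle gives $v\ge cb$ on $D$. Thus $v\ge cr^\nu/2$ for $|\xi|\le\frac12$ and $r$ small. This contradicts \eqref{eq.vr}, since $\int_0r^{p(\nu-1)+k-1}dr=\infty$.
\end{proof}

\subsection{Disconnected links}
Here the obstruction is not visible on the model cone, whose components do not communicate. It comes from the neck that joins them inside $F$.

\begin{proposition}\label{prop.disconnected}
Suppose that some $F\in\cF$ has a disconnected link. If $p>2$ and $p\ge\dim F$, then $T$ is not bounded on $L^p$.
\end{proposition}

\begin{proof}
We may assume that $k=\dim F$ is minimal among the members of $\cF$ with a disconnected link. Write $\Sigma_F=\Sigma_0\sqcup\Sigma_1$, with both parts open and non-empty.

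\emph{Step 1: the two parts lie in different ends of $F$.}
By the minimality of $k$, each sector of $\oF$ meets $\Sigma_F$ in a connected set, and so it meets exactly one of the $\Sigma_i$. If two sectors share a boundary point, then they share the whole fiber through it. That fiber meets the closure of $\Sigma_F$, so the two sectors share a point of $\Sigma_F$. This splits $\partial\oF$ into two disjoint closed sets. Hence there is $\eta\in C^\infty(F)$ such that $d\eta$ has compact support and $\eta=i$ near $\Sigma_i$.

\emph{Step 2: a vector field and its projection.}
For large $R$, choose $\xi^0$ so far out that
\[
Q:=\{|\xi-\xi^0|<2R,\ \rho_F<2R\}
\]
lies in a sector with fiber $F$. (If $F=M$, the variable $\xi$ is absent.) On $Q$, the metric $g$ is comparable to the product metric, uniformly in $R$. Let $\psi(\xi)$ be a cut-off function that is $1$ for $|\xi-\xi^0|\le R$ and has compact support in $|\xi-\xi^0|<2R$, with $|\nabla\psi|\lesssim1/R$. Let $X:=\psi\nabla\eta$. Then $\|X\|_{p'}\lesssim R^{(n-k)/p'}$.

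Suppose that $T$ is bounded on $L^p$. Then both $T^*$ and $T$ are bounded on $L^{p'}$. We set
\[
u:=\Delta^{-1/2}T^*X,\qquad V:=X-\nabla u=X-TT^*X.
\]
By \eqref{eq.heat}, the kernel of $\Delta^{-1/2}$ is $O(d^{1-n})$. As $1<p'<2\le n$, the Hardy--Littlewood--Sobolev inequality shows that $u$ is well defined and that
\begin{equation}\label{eq.uV}
\|V\|_{p'}+\|u\|_s\lesssim R^{(n-k)/p'},\qquad\frac1s=\frac1{p'}-\frac1n.
\end{equation}
The operator $TT^*$ is the orthogonal projection onto the closure of $\nabla C_c^\infty(M)$ in $L^2$. So $V$ is orthogonal to that space.

\emph{Step 3: $V$ has small energy.}
Let $\chi$ be the function on $F$ that is $1$ for $\rho_F\le R^{1/4}$, is $0$ for $\rho_F\ge R^{1/2}$, and is affine in $\log\rho_F$ in between. Let
\[
\varepsilon_R:=\|\nabla\chi\|_{L^p(F)}+R^{-1/2}.
\]
Then $\varepsilon_R\to0$, because $p\ge k$. If $p>k$, it decays like a negative power of $R$.

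The function $\Phi:=\psi\eta\chi$ is Lipschitz and has compact support, and
\[
\|\nabla\Phi-X\|_p=\|\psi\eta\nabla\chi+\eta\chi\nabla\psi\|_p\lesssim R^{(n-k)/p}\varepsilon_R.
\]
Together with \eqref{eq.uV}, this gives
\[
\|V\|_2^2=\langle V,X\rangle=\langle V,X-\nabla\Phi\rangle\lesssim R^{n-k}\varepsilon_R.
\]
By H\"older's inequality and \eqref{eq.uV}, we also have $\int_Q|u|\lesssim R^{n+1-k/p'}=o(R^n)$, since $k\ge2>p'$.

Now $V=\nabla(\eta-u)$ on the part of $Q$ where $|\xi-\xi^0|<R$. By Fubini's theorem, there is such a $\xi$ for which $v:=\eta-u(\xi,\cdot)$ satisfies
\begin{equation}\label{eq.slice}
\int_{\{\rho_F<2R\}}|\nabla v|^2\lesssim\varepsilon_R,\qquad\int_{\{\rho_F<2R\}}|v-\eta|=o(R^k).
\end{equation}

\emph{Step 4: the contradiction.}
Take small closed balls $D_i\subset\Sigma_i$ and collars $[r_0,\infty)\times D_i\subset F$ on which $\eta=i$. Let $a_i(r)$ be the mean of $v$ over $\{r\}\times D_i$. By the second estimate in \eqref{eq.slice}, the mean of $a_i$ over $[R,2R]$ tends to $i$. By the first,
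\[
\int_{r_0}^{2R}|a_i'(r)|\,dr\lesssim\Big(\varepsilon_R\int_{r_0}^{2R}r^{1-k}dr\Big)^{1/2}\longrightarrow0.
\]
Indeed, the last integral is bounded if $k\ge3$. If $k=2$, it is $O(\log R)$, and then $p>k$.

So the mean of $v$ over $[r_0,r_0+1]\times D_i$ tends to $i$. On the other hand, these two sets lie in a fixed compact, connected, smooth domain of $F$. The Poincar\'e inequality on this domain bounds the difference of the two means by $C\varepsilon_R^{1/2}\to0$. This is a contradiction.
\end{proof}

\appendix
\section{The Sobolev and Hardy inequalities}\label{app}

We prove Proposition~\ref{prop.sobolev}. The Sobolev inequality is known for the manifolds considered in \cite{DM,CDR}; the argument below does not require the links to be connected.

\begin{proof}[Proof of the Sobolev inequality]
Let $n':=n/(n-1)$. A regular cell is a convex subset of $\RR^n$ whose recession cone has non-empty interior. Choose linearly independent vectors $e_1,\dots,e_n$ in this cone. In the cell, we have $|u(\xi)|\le\int_0^\infty|\partial_{e_i}u(\xi+se_i)|\,ds$ for each $i$. Gagliardo's argument then bounds the $L^{n'}$-norm of $u$ on the cell by $C\|\nabla u\|_1$.

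Every point $z$ of a non-regular cell is at bounded distance from a ball $B'_z$ of fixed radius that is contained in a regular cell. To see this, first add to $\xi$ a fixed large vector in the interior of the recession cone. Then move $\zeta$, along a path of bounded length, to a fixed interior point of a regular cell of $F_\ell$.

By Lemma~\ref{lem.geom}(ii), $M$ has bounded geometry. The local Sobolev--Poincar\'e inequality therefore gives, for a fixed $L$,
\[
\|u\|_{L^{n'}(B(z,1))}\lesssim\|\nabla u\|_{L^1(B(z,L))}+\|u\|_{L^{n'}(B_z')}.
\]
We sum the $n'$-th powers over a maximal $1$-separated set of such points $z$. The balls involved have bounded overlap, and the result follows.
\end{proof}

\begin{proof}[Proof of the Hardy inequality]
Let $1<p<2$. Since $|\{\rho<R\}|\lesssim R^n$ and $p<n$, every measurable set $E$ satisfies $\int_E\rho^{-p}\lesssim|E|^{1-p/n}$. The $L^1$ Sobolev inequality implies the $L^p$ one. Applying the latter to $\min\{(|u|-2^{i-1})_+,2^{i-1}\}$, we obtain
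\[
2^{ip}\,|\{|u|>2^i\}|^{1-p/n}\lesssim\int_{\{2^{i-1}<|u|\le2^i\}}|\nabla u|^p.
\]
Summing over $i\in\mathbb Z$ gives $\|u/\rho\|_p\lesssim\|\nabla u\|_p$. This takes care of the core and of the sectors whose fiber is a point, since $\delta\simeq\rho$ there.

For the other sectors of order one, we use induction on the dimension. In such a sector, $\delta\simeq\delta_F$. Let $\chi(x,y)$ be a smooth cut-off function supported in the sector and equal to $1$ for $x,|y|\le\varepsilon$. Then $|\nabla\chi|\lesssim1/\rho$, and for each $\xi$ the function $(\chi u)(\xi,\cdot)$ has compact support in $F$. Since $\dim F\ge2$, we may apply the Hardy inequality of $F$ and integrate in $\xi$. This yields
\[
\|\chi u/\delta\|_p\lesssim\|\nabla u\|_p+\|u/\rho\|_p\lesssim\|\nabla u\|_p.\qedhere
\]
\end{proof}

\end{document}
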